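\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arsinh}{arsinh}
\allowdisplaybreaks
\title{Real zeros and interlacing for the log-concavity transforms\\ of the Boros--Moll family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\LL$ be the log-concavity operator, and let $B_{n,s}$ be the Jacobi polynomial $P_n^{(n+s,-n-s)}$. Its coefficients are positive exactly when $s>-1$, and $s=1/2$ gives the Boros--Moll polynomial. Xie and Zhang showed that $\LL B_{n,1/2}$ has simple negative zeros which interlace those of a Narayana polynomial. We prove that, for all but finitely many $n$, the zeros of $\LL B_{n,s}$ are simple and negative for every $s>-1$, and that $n=3$ is a true exception. For fixed $s>0$ and large $n$, they interlace the zeros of $\LL B_{n+1,s}$, while the Narayana interlacing holds if and only if $s\le1$. We also prove that $\LL$ preserves strict interlacing. This extends the theorem of Xie and Zhang, in every degree, to all iterates of $\LL$.
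\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 26C10; Secondary 05A20, 33C45, 41A60.

\smallskip
\noindent\textbf{Keywords.}
Boros--Moll polynomials, Jacobi polynomials, Bessel polynomials, infinite log-concavity, interlacing.

\section{Introduction}

In their study of the integral $\int_0^\infty(t^4+2xt^2+1)^{-n-1}\,dt$, Boros and Moll \cite{BM1,BM2} were led to the Jacobi polynomial $B_n=P_n^{(n+1/2,-n-1/2)}$. It is the case $s=1/2$ of the family
\begin{equation}\label{eq:def}
 B_{n,s}(x)=P_n^{(n+s,-n-s)}(x)
 =\sum_{j=0}^n2^{j-n}\binom{2n-j}{n}\frac{(s)_j}{j!}(1+x)^{n-j},
\end{equation}
where $(s)_j$ is the rising factorial. The coefficients of $B_{n,s}$ are all positive if and only if $s>-1$ (Lemma~\ref{lem:positive}). The family contains a multiple of $(1+x)^n$ at $s=0$. After rescaling, it tends as $s\to\infty$ to the Bessel polynomial
\[
 y_n(x)=\sum_{j=0}^n\frac{(n+j)!}{(n-j)!\,j!}\Bigl(\frac x2\Bigr)^j .
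\]
For $f=\sum a_jx^j$, put $\LL f=\sum(a_j^2-a_{j-1}a_{j+1})x^j$. The sequence $(a_j)$ is infinitely log-concave if every $\LL^rf$ has nonnegative coefficients. We write $M_{n,s}=\LL B_{n,s}$, and we write $N_n=\LL\bigl((1+x)^n\bigr)$ for the Narayana polynomial.

Boros and Moll \cite{BM3} conjectured that the coefficients of $B_n$ are infinitely log-concave. The first three iterates were treated by Kauers and Paule \cite{KP}, Chen and Xia \cite{CX}, and Chen, Dou, and Yang \cite{CDY}. Br\"and\'en \cite{Br} showed that $\LL$ preserves the property of having only negative zeros. Although $B_n$ lacks this property for $n\ge2$, Chen, Yang, and Zhang \cite{CYZ} conjectured that $\LL B_n$ has it.

Let $f_1,f_2$ be real polynomials with simple negative zeros and $\deg f_2-\deg f_1\in\{0,1\}$. We write $f_1\prec f_2$ if their zeros alternate strictly and the zero nearest the origin belongs to $f_2$. Xie and Zhang \cite[Theorem~1.1]{XZ} settled both conjectures by proving that
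\begin{equation}\label{eq:XZ}
 M_{n,1/2}\prec N_n\qquad(n\ge1).
\end{equation}
Xie, Zhang, and Zhang \cite{XZZ} later gave a proof of infinite log-concavity that does not involve zeros. Zhang, Huang, and Ma \cite{ZHM} studied the zeros of a different transform of \eqref{eq:def} for $0<s\le1$.

Our first result extends real-rootedness from $s=1/2$ to the whole range in which the coefficients are positive. The bound on the degree does not depend on $s$.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, for every $n\ge n_0$ and every real $s>-1$, the polynomial $M_{n,s}$ has $n$ distinct negative zeros. A restriction on $n$ is necessary: $M_{3,s}$ has two nonreal zeros for all large $s$.
\end{theorem}

The second result compares consecutive degrees and finds the exact range of positive $s$ for the comparison in \eqref{eq:XZ}.

\begin{theorem}\label{thm:interlace}
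Fix $s>0$. For all sufficiently large $n$,
\begin{enumerate}
\item[(i)] $M_{n,s}\prec M_{n+1,s}$;
\item[(ii)] $M_{n,s}\prec N_n$ if and only if $s\le1$.
\end{enumerate}
\end{theorem}

These statements pass to all iterates by the following refinement of Br\"and\'en's theorem.

\begin{theorem}\label{thm:preserve}
If $f_1\prec f_2$, then $\LL f_1\prec\LL f_2$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] For all $n,r\ge1$, we have $\LL^rB_n\prec\LL^r\bigl((1+x)^n\bigr)$.
\item[(ii)] For all large $n$ and all $r\ge1$, we have $\LL^rB_n\prec\LL^rB_{n+1}$.
\item[(iii)] For $n\ge n_0$, $s>-1$ and $r\ge1$, the zeros of $\LL^rB_{n,s}$ are simple and negative. For such $n$ and $s$, the coefficients of $B_{n,s}$ and of $y_n$ are infinitely log-concave.
\end{enumerate}
\end{corollary}

We do not compute the thresholds in Theorems~\ref{thm:main} and~\ref{thm:interlace}. Thus we leave open the full list of exceptional degrees, and whether $M_{n,1/2}\prec M_{n+1,1/2}$ for every $n$. The relation \eqref{eq:XZ} is used only in Corollary~\ref{cor}(i).

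By Theorem~\ref{thm:interlace}(ii), the sign comparison with $N_n$ used in \cite{XZ} fails when $s>1$. We instead vary $s$ from $0$ and show that two zeros never collide. The analysis of a possible collision at $-t^2$ depends on the position of $it$ relative to a turning point of the Jacobi equation. Away from that point we use an integral form of an identity of Br\"and\'en. Near it, a product formula leads to a single integral with two coalescing saddle points, a situation familiar from \cite{CFU}.

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to two local statements, which are proved in Sections~\ref{sec:away} and~\ref{sec:near}. Section~\ref{sec:proofs} contains the proofs of the three theorems and the corollary.

\section{Reduction to two local statements}\label{sec:reduction}

Let $n\ge2$, and put
\[
 \alpha=n+s,\qquad m=2n+1+s,\qquad \nu=n+\tfrac12,\qquad
 g=g_{n,s}=(1+x)^{-\alpha}B_{n,s}.
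\]
The Jacobi equation for $f=B_{n,s}$, and its form for $g$, are
\begin{align}
 (1-x^2)f''-2(\alpha+x)f'+n(n+1)f&=0,\label{eq:odef}\\
 (1-x^2)g''-2(\alpha+1)xg'-smg&=0.\label{eq:odeg}
\end{align}
Comparing powers of $1+x$ in \eqref{eq:def} gives
\begin{equation}\label{eq:ladder}
 g_{n,s}'=-sg_{n,s+1},\qquad (n+1)g_{n+1,s}=mg_{n,s}+xg_{n,s}'.
\end{equation}

\begin{lemma}\label{lem:positive}
All coefficients of $B_{n,s}$ are positive if and only if $s>-1$.
\end{lemma}
\begin{proof}
The leading coefficient is positive. By \eqref{eq:odef}, the ratios $r_j=f^{(j)}(0)/f^{(j-1)}(0)$ satisfy
\begin{equation}\label{eq:ratios}
 r_{n+1}=0,\qquad r_j=\frac{(n+j)(n+1-j)}{2\alpha-r_{j+1}}\quad(1\le j\le n).
\end{equation}
By backward induction, each denominator increases strictly with $\alpha$ as long as the preceding ones are positive. Since $B_{n,-1}$ is a multiple of $x(1+x)^{n-1}$, the denominators at $s=-1$ are positive for $j\ge2$, and the last one is zero.
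\end{proof}

Product formulas of the following kind are familiar for Legendre functions; see, for example, \cite{CD}. We derive the one we need from the addition theorem for the Legendre polynomial $P_n$ \cite[\S14.18]{DLMF}:
\begin{multline}\label{eq:addition}
 P_n\bigl(ab+\sqrt{(1-a^2)(1-b^2)}\cos\theta\bigr)\\
 =\sum_{|j|\le n}\frac{(n-|j|)!}{(n+|j|)!}\bigl((1-a^2)(1-b^2)\bigr)^{|j|/2}
 P_n^{(|j|)}(a)P_n^{(|j|)}(b)e^{ij\theta}.
\end{multline}
Here $P_n^{(j)}$ denotes the $j$th derivative.

\begin{lemma}\label{lem:product}
Let $X=-zw+(1+zw)\cosh\eta+(z+w)\sinh\eta$. For $s>0$,
\begin{equation}\label{eq:product}
 n!^2B_{n,s}(z)B_{n,s}(w)=\prod_{j=-n}^n(\alpha-j)\int_0^\infty P_n(X)e^{-\alpha\eta}\,d\eta .
\end{equation}
For every $s$,
\begin{equation}\label{eq:even}
 n!^2B_{n,s}(z)B_{n,s}(-z)=\sum_{j=0}^n\frac{(n+j)!\,(1/2)_j}{(n-j)!\,j!}
 (1-z^2)^j\prod_{l=j+1}^n(\alpha^2-l^2).
\end{equation}
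\end{lemma}
\begin{proof}
Write $p_\alpha=P_n^{(\alpha,-\alpha)}$. For $0\le j\le n$, \eqref{eq:ladder} gives $n!\,p_j(z)=(n-j)!(1+z)^jP_n^{(j)}(z)$. Also $p_{-j}(z)=(-1)^np_j(-z)$. In \eqref{eq:addition} take $a=z$, $b=-w$ and
$e^{i\theta}=e^\eta\bigl(\frac{(1+z)(1+w)}{(1-z)(1-w)}\bigr)^{1/2}$. This yields
\[
 P_n(X)=\sum_{|j|\le n}\frac{(-1)^{n-j}n!^2}{(n-j)!(n+j)!}\,p_j(z)p_j(w)e^{j\eta}.
\]
After integration, \eqref{eq:product} becomes Lagrange's interpolation formula for $p_\alpha(z)p_\alpha(w)$, which has degree at most $2n$ in $\alpha$.

For $w=-z$ we have $X=1+2(1-z^2)\sinh^2(\eta/2)$. Now use
\[
 P_n(1+2y)=\sum_j\binom nj\binom{n+j}jy^j,\qquad
 \int_0^\infty\sinh^{2j}\frac\eta2\,e^{-\alpha\eta}\,d\eta=\frac{(2j)!}{4^j\alpha\prod_{l=1}^j(\alpha^2-l^2)}.
\]
This gives \eqref{eq:even} for $s>0$, and both sides are polynomials in $s$.
\end{proof}

For a real polynomial $f$ and $t>0$, define the polynomial $F$ by
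\[
 F(S)=f(itv)f(it/v),\qquad S=v+1/v.
\]
Taking the constant term in $v$ of $F(S)\bigl(1-(v^2+v^{-2})/2\bigr)$, we get
\begin{equation}\label{eq:semicircle}
 \LL f(-t^2)=\frac1{2\pi}\int_{-2}^2F(S)\sqrt{4-S^2}\,dS.
\end{equation}
This is an integral form of Br\"and\'en's identity involving Catalan numbers \cite{Br}. It also holds for complex $t$ and for convergent power series. We shall use
\begin{equation}\label{eq:Phi}
 \Phi(x)=\LL(e^x)=\sum_{l\ge0}\frac{x^l}{l!(l+1)!}=\prod_{l\ge1}\Bigl(1+\frac{4x}{j_{1,l}^2}\Bigr),
\end{equation}
where $j_{1,1}<j_{1,2}<\cdots$ are the positive zeros of the Bessel function $J_1$.

From now on we work along sequences of triples $(n,s,t)$ with $n\to\infty$, $s>-1$ and $t>0$, and we suppress the index. Positive constants $c,C$ may depend on the sequence but not on the index. Inequalities are asserted for all large indices, and we pass to subsequences freely.

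A sequence of polynomials $M$ \emph{oscillates at} $-t^2$ if there are sequences $A\in\mathbb C\setminus\{0\}$, $\gamma\in i+\mathbb R$ and $\ell\to0^+$ such that
\[
 M(-t^2e^{2\ell u})=\Re\bigl(Ae^{\gamma u}(1+o(1))\bigr)
\]
for every bounded real sequence $u$.

\begin{lemma}\label{lem:osc}
If $M$ has only negative zeros and oscillates at $-t^2$, then $-t^2$ is eventually not a multiple zero of $M$.
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, $-t^2$ is a multiple zero and
\[
 |A|^{-1}e^{-u\Re\gamma}M(-t^2e^{2\ell u})\to\pm\sin u
\]
locally uniformly on $\mathbb R$. For $r>0$, the function $\log|r-t^2e^{2\ell u}|$ is concave on each interval where it is finite. Hence
\[
 \log|M(-t^2e^{2\ell u})|-2\log\frac{e^{2\ell u}-1}{2\ell}
\]
is eventually concave on any compact subinterval of $(0,\pi)$. So $\log\sin u-2\log u$ is concave on $(0,\pi)$. But its second derivative $2/u^2-1/\sin^2u$ is positive near $0$.
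\end{proof}

Call $(n,s,t)$ \emph{degenerate} if $M_{n,s}$ has only negative zeros and $-t^2$ is a multiple zero. For $s>1/2$, the turning point is $it_0$, where
\[
 t_0=\sqrt{\alpha^2/\nu^2-1},\qquad\text{so that}\qquad \nu t_0^2\ge2s-1 .
\]

\begin{proposition}\label{prop:away}
Every sequence of degenerate triples has a subsequence on which
\begin{equation}\label{eq:turning}
 s\to\infty\quad\text{and}\quad t/t_0\text{ has a finite positive limit.}
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:near}
If \eqref{eq:turning} holds, then $M_{n,s}$ oscillates at $-t^2$ along a subsequence.
\end{proposition}

Together with Lemma~\ref{lem:osc}, these propositions show that degenerate triples exist for only finitely many $n$.

\section{Estimates away from the turning point}\label{sec:away}

\subsection{Bounds for logarithmic derivatives}

In this subsection $f=B_{n,s}$. Put $\widetilde f(z)=z^nf(1/z)$, $\chi=zg'/g$ and $s_+=|s|+1$.

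\begin{lemma}\label{lem:logder}
Let $s>-1$. The following hold with absolute constants.
\begin{enumerate}
\item[(a)] For $t>0$, we have $0<|g_{n,s+1}(it)|\le2|g(it)|/t$ and $|\chi(it)|\le2|s|$.
\item[(b)] If $s\ge2$, then $f'/f=r_1\bigl(1+O(|z|/t_0)\bigr)$ for $|z|\le t_0/4$.
\item[(c)] We have $\widetilde f'/\widetilde f=\alpha\bigl(1+O(\alpha|z|/n)\bigr)$ for $|z|\le cn/\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $f_1=B_{n,s+1}$. By \eqref{eq:even}, $|f_1(it)|$ is positive and increasing in $t$, so $\Im(f_1'/f_1)(it)\le0$. Equations \eqref{eq:odeg} and \eqref{eq:ladder} give
\[
 mg/g_{n,s+1}=(\alpha+1)(1+x)-(1-x^2)f_1'/f_1,
\]
also at $s=0$ by continuity. At $x=it$ the imaginary part is at least $(\alpha+1)t\ge mt/2$. Since $g'=-sg_{n,s+1}$, both bounds follow.

(b) As a polynomial in $1-z^2$, the right side of \eqref{eq:even} has positive coefficients. Their successive ratios are at most
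\[
 \frac{(n+1)^2-j^2}{\alpha^2-j^2}\le\frac{(n+1)^2}{\alpha^2}<\frac1{1+t_0^2/4}.
\]
By the Enestr\"om--Kakeya theorem, $f$ has no zero in $|z|\le t_0/2$. Backward induction in \eqref{eq:ratios} gives $r_j\le n(n+1)/\alpha\le\alpha$, while $r_1\ge n(n+1)/(2\alpha)$. Thus $|f(z)|\le f(0)e^{2r_1|z|}$. The Borel--Carath\'eodory and Cauchy inequalities now give $(\log f)''=O(r_1/t_0)$ on $|z|\le t_0/4$.

(c) Let $w$ be a zero of $f$ of largest modulus, and suppose $|w|\ge2$. By \eqref{eq:odef} it is simple, and summing over the other zeros gives
\[
 \frac{n-1}2\le\Re\sum_{w'}\frac w{w-w'}=-1+\Re\frac{1+\alpha w}{1-w^2}.
\]
Hence all zeros are $O(\alpha/n)$. Their sum is $-n/r_n=-\alpha$. The claim follows from $\widetilde f'/\widetilde f=-\sum_w w/(1-wz)$.
\end{proof}

Consider the condition
\begin{equation}\label{eq:G}
 t=O(1),\quad nt\to\infty,\quad\text{and either}\quad nt^2/s_+\to\infty\quad\text{or}\quad nt^2+s_+=O(1).
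\end{equation}
It implies $s_+=o(nt)$ and $\alpha\sim n$.

\begin{lemma}\label{lem:G}
Assume \eqref{eq:G}. Then $|\chi(z)|\le Cs_+$ for $|z-it|\le ct$. If $t\to0$, then also
\begin{equation}\label{eq:gronwall}
 |g(z)|+t|g'(z)|\le|g(it)|\,e^{C(nt^2+s_+)}\qquad(|z|\le3t).
\end{equation}
\end{lemma}
\begin{proof}
Suppose $t\to0$, and put $\Lambda=nt+s_+/t$. Then $\Lambda^2\ge ns_+$, so \eqref{eq:odeg} gives $|g''|\le C(\Lambda|g'|+\Lambda^2|g|)$ on $|z|\le3t$. Also $|g'(it)|\le2\Lambda|g(it)|$ by Lemma~\ref{lem:logder}(a). Gronwall's inequality for $|g|+|g'|/\Lambda$ proves \eqref{eq:gronwall}. If $nt^2+s_+=O(1)$, it follows that $|g(z)|\ge|g(it)|/2$ for $|z-it|\le ct$, and $\chi$ is bounded there.

Now let $nt^2/s_+\to\infty$. By \eqref{eq:odeg},
\[
 z\chi'=\chi-\chi^2-\frac{z^2}{z^2-1}\bigl(2(\alpha+1)\chi+sm\bigr).
\]
Follow the path $z=ite^{\zeta x-1}$, $0\le x\le1$, where $|\zeta-1|$ is at most a small constant. Along it, $\zeta z^2/(z^2-1)$ has small argument and modulus at least $ct^2$. Moreover $|sm|\le2(\alpha+1)s_+$. So at any point where $|\chi|=3s_+$,
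\[
 \frac d{dx}\log|\chi|\le Cs_+-cnt^2<0 .
\]
Since $|\chi|\le2|s|$ at $x=0$, we have $|\chi|\le3s_+$ on the whole path. The endpoints of these paths cover a disk $|z-it|\le ct$.
\end{proof}

\subsection{Endpoint asymptotics}

We have $F(-\bar S)=\overline{F(S)}$. Hence, for $\omega\in\{1,1-i\}$, formula \eqref{eq:semicircle} can be written as
\[
 \LL f(-t^2)=\Re W[f],\qquad W[f]=\frac1\pi\int_{2-2\omega}^2F(S)\sqrt{4-S^2}\,dS .
\]
We integrate along $S=2-\omega\xi$, $0\le\xi\le2$, where $1/3<|v|<3$. For a general sequence of real polynomials $f$, we use the condition
\begin{equation}\label{eq:E}
 f'/f=\lambda(1+o(1))\ \text{ uniformly on } |z|\le4t,\quad\text{for some sequence }\lambda>0 .
\end{equation}

\begin{lemma}\label{lem:endpoint}
Assume one of the following.
\begin{enumerate}
\item[(a)] Condition \eqref{eq:E} holds and $\lambda t\to\infty$. Put $\sigma=i\lambda t$ and $\omega=1-i$.
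\item[(b)] Condition \eqref{eq:G} holds, $t$ converges and $f=B_{n,s}$. Put $\sigma=i\alpha t/(1+it)^2$. Take $\omega=1-i$ if $t\to0$, and $\omega=1$ otherwise.
\end{enumerate}
Then $\LL f$ oscillates at $-t^2$, and
\begin{equation}\label{eq:endpoint}
 |F(2-\omega\xi)|\le e^{-c|\sigma|\xi}|F(2)|\quad(0\le\xi\le2),\qquad
 W[f]\sim\frac{f(it)^2}{\sqrt\pi\,\sigma^{3/2}} .
\end{equation}
\end{lemma}
\begin{proof}
In both cases $|\sigma|\to\infty$ and $\Re(\omega\sigma)\ge c|\sigma|$. Let $\psi=zf'/f$. In case (b), $\psi=\alpha z/(1+z)+\chi$. Cauchy's inequality, with \eqref{eq:E} or Lemma~\ref{lem:G}, gives
\[
 \Im\psi(it)\sim|\sigma|,\qquad z\psi'(z)=\sigma\bigl(1+O(|v-1|)+o(1)\bigr)\quad(z=itv,\ |v-1|\le c).
\]
Taylor's formula in $\log v$ therefore yields, for small $\xi$,
\begin{equation}\label{eq:local}
 \log\bigl(F(2-\omega\xi)/F(2)\bigr)=-\omega\sigma\xi\bigl(1+O(\sqrt\xi)+o(1)\bigr).
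\end{equation}
This proves the first assertion of \eqref{eq:endpoint} for $\xi\le\xi_0$, where $\xi_0>0$ is fixed.

Let $\xi\ge\xi_0$. In case (a), $\log|F(S)/F(2)|=-\lambda t\xi+o(\lambda t)$. In case (b) with $t\to0$, we have $F(S)=(1-t^2+itS)^\alpha g(itv)g(it/v)$, and \eqref{eq:gronwall} gives
\[
 \log|F(S)/F(2)|\le-\alpha t\xi+C(nt^2+s_+)=-\alpha t\xi+o(nt).
\]
In case (b) with $\lim t>0$, we have $|v|=1$, so $|F(S)|=|f(z)f(-z)|$ with $z=itv$. Also
\[
 |1-z^2|^2=(1-t^2)^2+t^2S^2\le(1+\rho^2t^2)^2
\]
for a fixed $\rho\in(0,1)$. The coefficients in \eqref{eq:even} are bounded in modulus by those for $s+2$. Using both parts of Lemma~\ref{lem:logder}(a), and then $s=o(n)$, we obtain
\[
 |F(S)|\le|B_{n,s+2}(i\rho t)|^2\le C|f(i\rho t)|^2
 \le C\Bigl(\frac{1+\rho^2t^2}{1+t^2}\Bigr)^{\alpha}\rho^{-4|s|}|F(2)|\le e^{-cn}|F(2)| .
\]
This proves the first assertion of \eqref{eq:endpoint}. The second follows from \eqref{eq:local} by dominated convergence in the variable $|\sigma|\xi$.

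The same proof applies at $te^{\ell u}$, where $\ell=1/(2\Im\psi(it))$ and $u$ is bounded. Since $|\sigma|\ell^2\to0$, we have $f(ite^{\ell u})^2\sim f(it)^2e^{2\ell\psi(it)u}$. Hence $\LL f$ oscillates at $-t^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:away}]
Consider a sequence of degenerate triples, and let $f=B_{n,s}$. By Lemmas~\ref{lem:osc} and~\ref{lem:endpoint}, no subsequence satisfies \eqref{eq:G}, or \eqref{eq:E} with $\lambda t\to\infty$. If \eqref{eq:E} holds and $\lambda t\to T<\infty$, then \eqref{eq:semicircle} gives $\LL f(t^2x)/f(0)^2\to\Phi(T^2x)$ uniformly on $|x|\le2$. This limit has no multiple zero. So \eqref{eq:E} is excluded altogether. Since $\LL\widetilde f(x)=x^n\LL f(1/x)$, it is also excluded for the pair $(\widetilde f,1/t)$. By Lemma~\ref{lem:logder}(c), $nt/\alpha$ is therefore bounded.

Suppose that $s$ is bounded on a subsequence. Then $t$ is bounded, and so is $nt$, because \eqref{eq:G} is excluded. By \eqref{eq:odef} and Lemma~\ref{lem:positive}, a subsequence of $f(z/n)/(f(0)+f'(0)/n)$ converges locally uniformly to a nonzero solution $(a+bz)e^z$ of $y''-2y'+y=0$. This solution is nonnegative for $z\ge0$, so $a,b\ge0$. By \eqref{eq:semicircle}, its transform is
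\[
 (a^2+b^2x)\Phi(x)+2abx\Phi'(x),
\]
and this function must have a multiple zero in $(-\infty,0]$. That is clearly impossible if $ab=0$. If $ab>0$, the function has no zero in common with $x\Phi$. Its quotient by $x\Phi$ is $a^2/x+b^2+2ab\Phi'/\Phi$, which has negative derivative by \eqref{eq:Phi}. So there is again no multiple zero.

Hence $s\to\infty$. If $t/t_0\to0$ on a subsequence, Lemma~\ref{lem:logder}(b) gives \eqref{eq:E}. If $t/t_0\to\infty$, then the bound $t=O(\alpha/n)=O(1+t_0)$ forces $t=O(1)$. Also $nt^2/s_+\to\infty$, so \eqref{eq:G} holds. Both cases are excluded, and \eqref{eq:turning} holds on a subsequence.
\end{proof}

\section{Estimates near the turning point}\label{sec:near}

Throughout this section we assume \eqref{eq:turning}. Write $t=\tan\phi$ with $0<\phi<\pi/2$, and put
\[
 p=\sin\phi,\quad q=\cos\phi,\quad \tau=t/t_0,\quad \mu=\alpha q/\nu,\quad \Omega=\nu p^2 .
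\]
Then $\mu^2=(1+t_0^2)/(1+t^2)\asymp1$ and $\Omega\to\infty$. In particular, $np\ge\sqrt n$. We may assume that $p$, $q$ and $\mu$ converge. The limit of $p$ or of $q$ may be $0$.

\subsection{A single integral for the transform}

The map $x=\cos\theta$ identifies the strip $0<\Re\theta<\pi$ with $\mathcal D=\mathbb C\setminus\{x\in\mathbb R:|x|\ge1\}$. On $\mathcal D$ define
\[
 H(x)=H_n(x)=\frac{e^{i(n+1)\theta}}{\pi i}\int_0^1\frac{r^n\,dr}{\sqrt{(1-r)(1-re^{2i\theta})}},\qquad H^*(x)=\overline{H(\bar x)} .
\]
Stieltjes' formula \cite[\S4.8]{Sz} states that $P_n=H+H^*$. The function $\pi iH$ is the continuation from the lower half-plane of the Legendre function of the second kind. In particular, $(1-x^2)H_n'=n(H_{n-1}-xH_n)$, and $H$ is purely imaginary on the lower side of $(1,\infty)$. We need the classical asymptotics in the following uniform form.

\begin{lemma}\label{lem:H}
Let $H^0=e^{i\nu\theta-i\pi/4}/\sqrt{2\pi n\sin\theta}$ and $0<d\le\min(1,|\sin\theta|)$. Then
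\[
 H=H^0\bigl(1+O(1/(nd))\bigr),\qquad xH'=H^0\bigl(-in\cot\theta+O(d^{-2})\bigr).
\]
\end{lemma}
\begin{proof}
Write $1-re^{2i\theta}=(1-e^{2i\theta})(1+\zeta(1-r))$, where $\zeta=(i\cot\theta-1)/2=O(1/d)$. Uniformly in $\zeta$,
\[
 \int_0^1\frac{r^{n-1}(1-r)^{1/2}}{|1+\zeta(1-r)|^{1/2}}\,dr
 \le\int_0^\infty\frac{e^{-(n-1)y}y^{1/2}}{\bigl|1-|\zeta|y\bigr|^{1/2}}\,dy=O(n^{-3/2}).
\]
Since $|(1+z)^{-1/2}-1|\le|z|/|1+z|^{1/2}$, the first estimate follows. The same bound gives $H_{n-1}-e^{-i\theta}H_n=O(1/n)\,e^{-i\theta}H^0$. Inserting this into the formula for $H_n'$ gives the second estimate.
\end{proof}

Let $\mathcal R$ be the region between the real axis, which we include, and the hyperbola $k=t\sinh x-i\cosh x$, $x\in\mathbb R$. For $k\in\mathcal R$, use principal branches to define
\begin{gather*}
 R=\sqrt{1+k^2},\quad Q=\sqrt{1+q^2k^2},\quad D_1=Q-ipk,\quad D_2=pQ+iq^2k,\\
 \Psi(k)=2\nu\arsinh k-2\alpha\arsinh(qk).
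\end{gather*}
Fix a small $\varepsilon>0$, and put $\eta_0=\varepsilon pq$ and $k_0=-t\sinh(\eta_0/2)-i\cosh(\eta_0/2)$.

\begin{lemma}\label{lem:single}
There is a number $K\ne0$, independent of $t$, such that
\[
 M_{n,s}(-t^2)=qp^{-3/2}\Re\Bigl(Ke^{2i\alpha\phi}\bigl(I+O(e^{-c\sqrt n})\bigr)\Bigr),\qquad
 I=\int_{k_0}^{+\infty}\mathcal A(k)e^{\Psi(k)}\,dk .
\]
The path lies in $\mathcal R$, where $\mathcal A$ is holomorphic and $|D_2|\ge p$. Wherever $|D_1|\ge cp$,
\begin{equation}\label{eq:amplitude}
 \mathcal A(k)=\frac{kR+O\bigl(|D_1D_2|(1+|k|)^4/(np)\bigr)}{Q\,(D_1D_2)^{3/2}} .
\end{equation}
\end{lemma}
\begin{proof}
Put $y=\sinh(\eta/2)$, and let $a,b$ be the two numbers
\[
 1+(1+t^2)y^2\pm y\sqrt{(1+t^2)^2y^2+4t^2},
\]
with the plus sign for $a$. Then $ab=t^2+(1-t^2)\cosh\eta$, and
\begin{equation}\label{eq:ab}
\begin{gathered}
 (1-a)(1-b)=-4t^2y^2,\qquad(1+a)(1+b)=4\cosh^2(\eta/2),\\
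 a+b=2+2y^2/q^2,\qquad (a-\cos2\phi)(b-\cos2\phi)=4p^4 .
\end{gathered}
\end{equation}
Insert \eqref{eq:product} into \eqref{eq:semicircle}, so that $X=ab+itS\sinh\eta$. Expand $P_n(X)$ by \eqref{eq:addition}. Only the terms $j=0,\pm2$ survive the integration in $S$. Eliminating $P_n''$ by Legendre's equation, we obtain
\[
 M_{n,s}(-t^2)=K_0\int_0^\infty\langle P_n,P_n\rangle e^{-\alpha\eta}\,d\eta,
\]
where $K_0>0$ is independent of $t$ and
\[
 \langle U,V\rangle=aU'(a)V(b)+bU(a)V'(b)-U(a)V(b)-\frac{2ab\,U'(a)V'(b)}{n(n+1)} .
\]

\emph{Splitting the integral.}
Let $\Sigma$ be the strip $0<\Im\eta\le\pi-2\phi$. We claim that $a,b\in\mathcal D$ for $\eta\in\Sigma$. If one of them is real, then so are the other and $y^2$, by \eqref{eq:ab}. Then $\eta$ is purely imaginary and $-q^2\le y^2<0$, and \eqref{eq:ab} forces $a,b\in(-1,1)$. This proves the claim. Write $a=\cos\theta_a$ and $b=\cos\theta_b$. The function $\langle H,H\rangle$ is symmetric in $a$ and $b$, so it is holomorphic on $\Sigma$. On the real axis we use boundary values from $\Sigma$.

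For $\eta>0$ we have $\cos2\phi<b<1<a$, so $2\Re\langle P_n,H\rangle=\langle P_n,P_n\rangle$. For $\eta<0$, the point $b>1$ is approached from below, so $\Re\langle P_n,H\rangle=0$. The coefficient of $H'(b)$ in $\langle P_n,H\rangle$ vanishes at $a=1$, so the singularity at $\eta=0$ is at most logarithmic. Therefore
\[
 M_{n,s}(-t^2)=2K_0\Re\int_{\mathcal C}\bigl(\langle H,H\rangle+\langle H^*,H\rangle\bigr)e^{-\alpha\eta}\,d\eta ,
\]
where $\mathcal C$ follows the upper semicircle from $-\eta_0$ to $\eta_0$ and then the real axis.

Put $d=\min(1,|\sin\theta_a|,|\sin\theta_b|)$. On the closure of $\Sigma$,
\begin{equation}\label{eq:d}
 |y|\ge cpq\quad\Longrightarrow\quad d\ge c'p/(1+|y|/q).
\end{equation}
Indeed, write $a,b=\cos2\phi+2p^2\zeta^{\pm1}$. Then $|1-\zeta|^2/|\zeta|=|y|^2/(pq)^2$, so $|1-a|$ and $|1-b|$ are at least a constant times $p^2$. Also $|\cosh(\eta/2)|\ge\cos(\Im\eta/2)\ge p$, which gives $|1+a||1+b|\ge4p^2$. If one of these factors is at most $1$, the other is at most $|a+b|+3\le C(1+|y|/q)^2$. This proves \eqref{eq:d}.

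\emph{The term $\langle H^*,H\rangle$.}
By Lemma~\ref{lem:H}, its modulus is at most $(n/d)^C|e^{i\nu(\theta_b-\theta_a)}|$. On the semicircle we have $a,b=1\pm t\eta(1+O(\varepsilon))$, and hence
\begin{equation}\label{eq:thetas}
 \theta_a=-i\sqrt{2t\eta}\,(1+O(\varepsilon)),\qquad\theta_b=\sqrt{2t\eta}\,(1+O(\varepsilon)).
\end{equation}
For small $\varepsilon$, it follows that
\[
 \Re\bigl(i\nu(\theta_b-\theta_a)-\alpha\eta\bigr)\le-\nu p(\sqrt\varepsilon-\mu\varepsilon)\le-cnp .
\]
On the rest of $\mathcal C$ we have $|e^{i\nu(\theta_b-\theta_a)}|\le1$. Since $\alpha\asymp n/q$ and $\alpha\eta_0\asymp np$, the whole contribution of $\langle H^*,H\rangle$ is $O(qn^Ce^{-cnp})$. This is absorbed by the stated error.

\emph{The term $\langle H,H\rangle$.}
The substitution
\[
 k=t\sinh\frac\eta2-i\cosh\frac\eta2,\qquad \eta=2\arsinh(qk)+i(\pi-2\phi)
\]
maps $\Sigma$ onto $\mathcal R$. It gives $y=iqD_1$, $\cosh(\eta/2)=D_2$ and $d\eta=2q\,dk/Q$. By \eqref{eq:ab}, with signs fixed by \eqref{eq:thetas},
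\[
 \cos\frac{\theta_a}2\cos\frac{\theta_b}2=D_2,\qquad\sin\frac{\theta_a}2\sin\frac{\theta_b}2=pD_1 .
\]
Hence $\sin\theta_a\sin\theta_b=4pD_1D_2$. Since $D_2-pD_1=ik$, we also get $\theta_a+\theta_b=\pi-2i\arsinh k$ and $\sin(\theta_a+\theta_b)=2ikR$. Lemma~\ref{lem:H} gives
\[
 \langle H,H\rangle=\frac{e^{i\nu(\theta_a+\theta_b)}}{2\pi in\sqrt{\sin\theta_a\sin\theta_b}}
 \Bigl(-in\frac{\sin(\theta_a+\theta_b)}{\sin\theta_a\sin\theta_b}+O\bigl(d^{-2}+n^{-2}d^{-4}\bigr)\Bigr).
\]
With \eqref{eq:d}, this yields \eqref{eq:amplitude}, and $|K|\asymp K_0$. The integrand decays like $e^{-s\Re\eta}$, so the path may be moved freely within $\mathcal R$.
\end{proof}

\subsection{An integral of Airy type}

\begin{lemma}\label{lem:airy}
For $x\in\mathbb R$ and $0\le\beta\le1$,
\[
 \int_{\infty e^{-2\pi i/3}}^{+\infty}\frac{w\,e^{xw-w^3/3}}{(\beta+i(1-\beta)w)^{3/2}}\,dw\ne0,
\]
where the path lies in the closed lower half-plane.
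\end{lemma}
\begin{proof}
Up to a constant factor, the denominator is $Z^{3/2}$ with $Z=(1-\beta)w-i\beta$. We take $\arg w$ and $\arg Z$ in $[-\pi,0]$. Then $\arg Z$ lies between $\arg w$ and $-\pi/2$. So the argument $\Theta$ of $wZ^{-3/2}\,dw$ lies between
\[
 \arg w+\arg dw+\tfrac{3\pi}4\qquad\text{and}\qquad\arg dw-\tfrac12\arg w .
\]
We choose a path on which $\Im(xw-w^3/3)$ is constant. After removing that constant phase, we show that the integral has positive imaginary part.

If $x=-\rho^2$ with $\rho>0$, take $w=(\rho-Y)\sqrt{(Y+2\rho)/(3Y)}-iY$, with $Y$ decreasing from $\infty$ to $0$. For $Y>\rho$ we have $\arg w\in(-2\pi/3,-\pi/2)$ and $\arg dw\in(0,\pi/2)$. For $Y<\rho$ we have $\arg w\in(-\pi/2,0)$ and $\arg dw\in(0,\pi/4]$. In both ranges $0<\Theta<\pi$.

If $x\ge0$, take $w=-\sqrt{x+Y^2/3}-iY$, followed by the half-line $[-\sqrt x,\infty)$. For $Y>0$ we have $\arg w\in(-\pi,-2\pi/3]$ and $\arg dw\in[\pi/3,\pi/2)$, so again $0<\Theta<\pi$. At $w=r>0$, the argument is some $\Theta_r\in[0,3\pi/4]$. At $w=-r$, the modulus of $wZ^{-3/2}$ is the same, and $\sin\Theta=\cos\Theta_r\ge-\sin\Theta_r$. For $r\le\sqrt x$, the exponential is at least as large at $r$ as at $-r$. So the half-line contributes a nonnegative imaginary part.
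\end{proof}

\subsection{The saddle points}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Put $\kappa=\tau^2-1$. Since $Q^2=p^2+q^2R^2$ and $\mu^2-q^2=p^2/\tau^2$,
\begin{equation}\label{eq:Psi}
 \Psi'(k)=\Omega(\kappa-k^2)h(k),\qquad h(k)=\frac2{\tau^2RQ(Q+\mu R)} .
\end{equation}
On $|\Im k|<1$, the function $h$ converges locally uniformly to a function without zeros, which is positive on both axes. On the imaginary axis in this strip, $\Re\Psi=0$. Let $k_*=\sqrt\kappa$ if $\kappa\ge0$, and $k_*=-i\sqrt{-\kappa}$ otherwise. Let $k_\infty=\lim k_*$. We construct a path on which
\begin{equation}\label{eq:goal}
 |I|\asymp\int|\mathcal Ae^\Psi\,dk|\ge c/\Omega,
\end{equation}
and such that the part outside any fixed neighborhood of $k_\infty$ contributes $o(|I|)$ to the last integral.

\emph{The two ends of the path.}
Write $k=-i+i\rho e^{i\vartheta}$ with $cp^2\le\rho\le\rho_0$ and $0\le\vartheta\le2\pi/3$, where $\rho_0$ is small and fixed. Then $R^2=2\rho e^{i\vartheta}(1+O(\rho))$ and $\kappa-k^2=\tau^2-R^2$. The arguments of $Q$ and $Q+\mu R$ lie between $0$ and $\arg R$. By \eqref{eq:Psi}, the argument of $-\partial\Psi/\partial\vartheta=\rho e^{i\vartheta}\Psi'$ is at most $\vartheta/2+O(\rho)$ in absolute value, and its modulus is at least $c\Omega/\sqrt\rho$. Thus
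\[
 \Re\Psi\le-c\,\Omega\vartheta/\sqrt\rho .
\]
The point $k_0$ has $\rho=\frac12\varepsilon p^2(1+O(\varepsilon))$ and $\vartheta=\pi/2+O(\varepsilon)$. We take $\varepsilon$ small compared with $\rho_0$. From $k_0$ we follow the circular arc to $\vartheta=\pi/4$, and then the ray to the fixed point $k_1$ with $\rho=\rho_0$. On this piece
\[
 |Q|\asymp\sqrt\rho,\qquad |D_1|=\frac{|R|^2}{|Q+ipk|}\ge c\sqrt\rho,\qquad |D_2|\ge\max(p,q^2/2).
\]
So $\mathcal A=O(\rho^{-C})$, and the piece contributes $O(e^{-c\Omega})$.

For large real $k$, \eqref{eq:Psi} gives $\Psi'\le-c\Omega/k$, while $\mathcal A=O(k^C)$. Hence the part of the real axis beyond a large fixed point contributes $O(e^{\Re\Psi(k_*)-c\Omega})$.

The rest of the path lies in a fixed compact subset of $\{-1<\Im k\le0\}$. There $|R|,|Q|,|D_1|\asymp1$ and $|D_2|\asymp p+|k|$. Near $0$, we have $D_2=(p+ik)(1+O(k))$.

\emph{Case 1: $\lim\kappa\ne0$.}
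By \eqref{eq:Psi}, the limit of $\Re\Psi/\Omega$ is negative just left of the imaginary axis where $\kappa-k^2>0$. It is negative just right of that axis where $\kappa-k^2<0$.

If $\lim\kappa<0$, we go from $k_1$ along the arc $\rho=\rho_0$ toward the imaginary axis and then up its left side. We cross at $k_*$ in the direction of steepest descent, go up the right side, and follow the positive real axis. If $\lim\kappa>0$, we follow the same arc to the imaginary axis, then that axis to $0$, and then the positive real axis.

In both cases the limit of $\Re\Psi/\Omega$ attains its maximum on the path only at $k_\infty$. This is a simple saddle point, at which $\mathcal A$ has a nonzero limit. Also $\mathcal A=O(|k|^{-1/2})$ near $0$. Laplace's method gives the required properties, with $|I|\asymp\Omega^{-1/2}e^{\Re\Psi(k_*)}$ and $\Re\Psi(k_*)\ge0$.

\emph{Case 2: $\kappa\to0$.}
We may assume that $\Omega|\kappa|^{3/2}$ tends to infinity or is bounded. Accordingly, put $\delta=|\kappa|^{1/2}$ or $\delta=(\Omega h(0))^{-1/3}$. We may also assume that $\kappa/\delta^2\to x$ and that $\beta=p/(p+\delta)$ converges.

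We go up the left side of the imaginary axis to a small fixed circle about $0$, and along this circle to the ray $\arg k=-2\pi/3$. We follow the ray inward to $|k|=C_0\delta$, where $C_0$ is large and fixed. We leave along the real axis from $C_0\delta$. Inside the small circle, $\Re\Psi\le-c\Omega|k|^3$ on both rays. The parts on or outside the circle contribute $O(e^{-c\Omega})$.

Put $k=\delta w$. Then $\Psi/(\Omega h(0)\delta^3)\to xw-w^3/3$ locally uniformly. By \eqref{eq:amplitude},
\[
 \frac{(p+\delta)^{3/2}}\delta\mathcal A=\frac{w\,(1+O(\delta w))}{(\beta+i(1-\beta)w)^{3/2}}
 +O\Bigl(\frac{p+\delta}{np\delta}\bigl(1+|w|^{-1/2}\bigr)\Bigr).
\]
Here $(p+\delta)/(np\delta)\to0$, because $np\to\infty$ and $\delta\ge cn^{-1/3}$.

If $\Omega\delta^3\to\infty$, then $x=\pm1$. We join the two rays in the $w$-plane as in Case~1, through $w=1$ or $w=-i$, and apply Laplace's method. Otherwise we join them by a circular arc. By dominated convergence, $(p+\delta)^{3/2}\delta^{-2}I$ then tends to the integral in Lemma~\ref{lem:airy}, which is not zero. In both cases $|I|\ge c\delta^2(\Omega\delta^3)^{-1/2}\ge c/\Omega$, and the required properties hold.

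\emph{Variation of $t$.}
Replace $t$ by $te^{u/(np)}$, with $u$ bounded. Then $p,q,\mu,\tau$ change by factors $1+O(1/(np))$. We keep the same path from $k_1$ onward, and the estimates for its two ends remain valid. On the compact part, the main term of \eqref{eq:amplitude} changes by a factor $1+o(1)$, and
\[
 t\frac{\partial}{\partial t}\bigl(2i\alpha\phi+\Psi(k)\bigr)=2i\nu\mu p\,\frac{D_1}Q .
\]
By \eqref{eq:goal} and the concentration at $k_\infty$, the quantity $e^{2i\alpha\phi}I$ is multiplied by $e^{\gamma u}(1+o(1))$, where $\gamma$ is the limit of $2i\mu D_1/Q$ at $k_\infty$. On the real axis $\Re(D_1/Q)=1$. On the segment $(-i,0]$ we have $D_1=R^2/(Q+p|k|)>0$. Hence $\Im\gamma>0$. Lemma~\ref{lem:single} now shows that $M_{n,s}$ oscillates at $-t^2$, with $\ell=1/(np\Im\gamma)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

By the representation of $N_n$ in terms of $P_n^{(1,1)}$ \cite{KMS} and the interlacing of orthogonal polynomials, $N_n\prec N_{n+1}$ for all $n\ge1$.

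\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:away} and~\ref{prop:near} and Lemma~\ref{lem:osc}, there is an $n_0$ such that no triple with $n\ge n_0$ is degenerate. Fix such an $n$. The set of $s>-1$ for which $M_{n,s}$ has $n$ distinct negative zeros is open and contains $0$. The leading and constant coefficients of $M_{n,s}$ never vanish for $s>-1$. So a boundary point of this set in $(-1,\infty)$ would give a degenerate triple. Hence the set is all of $(-1,\infty)$.

By \eqref{eq:ratios}, for fixed $n$,
\begin{equation}\label{eq:bessel}
 B_{n,s}(\alpha x)/B_{n,s}(0)\to y_n(x)\qquad(s\to\infty).
\end{equation}
Now $y_3=1+6x+15x^2+15x^3$, and the reversal of $\LL y_3$ is $x^3+21x^2+135x+225$. Its critical points are $-9$ and $-5$, with values $-18$ and $-50$. It therefore has two nonreal zeros, and so does $M_{3,s}$ for all large $s$.
\end{proof}

For the interlacing statements we need two more lemmas.

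\begin{lemma}\label{lem:homotopy}
Let the real polynomials $f_1,f_2$ depend continuously on a parameter in a connected set, with constant degrees and nonzero constant terms. Suppose that they never have a common negative zero. If $f_1\prec f_2$ for one value of the parameter, then this holds for all values.
\end{lemma}
\begin{proof}
The relation is open. In a limit the zeros remain negative and alternate weakly, and any coincidence among them would give a common zero. So the relation is also closed.
\end{proof}

\begin{lemma}\label{lem:compare}
Suppose that \eqref{eq:E} holds and $\LL f(-t^2)=0$. Along a subsequence there are real numbers $K\ne0$ with the following property. If real polynomials $f_1$ satisfy $f_1/f=1+\epsilon z+o(\epsilon t)$ on $|z|\le3t$, where $\epsilon\ne0$ is real and $\epsilon t\to0$, then $\LL f_1(-t^2)\sim\epsilon tK$.
\end{lemma}
\begin{proof}
The polynomial attached to $f_1$ is $F(S)(1+i\epsilon tS+o(\epsilon t))$. Put
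\[
 K=\frac1\pi\Re\int_{2i}^2iSF(S)\sqrt{4-S^2}\,dS .
\]
It suffices to show that $|K|\ge c\int_{2i}^2|F(S)\sqrt{4-S^2}\,dS|$. If $\lambda t\to T<\infty$, then $\Phi(-T^2)=0$ and $K/f(0)^2\to-2T\Phi'(-T^2)\ne0$. If $\lambda t\to\infty$, then $K=\Re\bigl(2iW[f](1+o(1))\bigr)$ by \eqref{eq:endpoint}, and $W[f]$ is purely imaginary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interlace}]
Let $s\ge0$ be bounded. By \eqref{eq:def},
\begin{equation}\label{eq:Gn}
 \frac{B_{n,s}(x)}{B_{n,0}(x)}=G_n\Bigl(\frac1{1+x}\Bigr),\qquad
 G_n(y)=\sum_{j=0}^n\frac{(s)_j}{j!}y^j\prod_{l=0}^{j-1}\frac{2n-2l}{2n-l}.
\end{equation}
So $G_n(y)=1+sy+O(y^2)$ uniformly in $n$, and $G_n(y)-(1-y)^{-s}\to0$ locally uniformly on $|y|<1$.

Put $\rho_s=-g'(0)/g(0)\ge0$. Equations \eqref{eq:odeg} and \eqref{eq:ladder} give $\rho_s\rho_{s+1}=g''(0)/g(0)=sm$. By \eqref{eq:def}, $g$ is a sum of log-convex functions, so $\rho_s^2\le sm$. Thus $\rho_s=O(\sqrt n)$, and $\rho_s\asymp\sqrt n$ for fixed $s>0$. Rescaling \eqref{eq:odeg} then shows that, for each fixed $C_1$,
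\begin{equation}\label{eq:small}
 g^{(j)}(z)=O(n^{j/2})\,g(0)\qquad(|z|\le C_1/\sqrt n,\ j=0,1,2).
\end{equation}
After passing to a subsequence, any sequence $t$ lies in one of three ranges:
\[
 \text{(A) } nt^2\to0;\qquad\text{(B) } t\to\infty;\qquad\text{(C) } nt^2\ge c,\ t\text{ converges, and \eqref{eq:G} holds.}
\]
In range (A), condition \eqref{eq:E} holds for $B_{n,s}$ with $\lambda=n$, by \eqref{eq:small}. In range (B), it holds for $\widetilde B_{n,s}$ at $1/t$, by Lemma~\ref{lem:logder}(c).

\emph{Part} (i). By Lemma~\ref{lem:homotopy}, starting from $s=0$, it suffices to show that $M_{n,s}(-t^2)=0$ implies $M_{n+1,s}(-t^2)\ne0$ in each range. Let $f=B_{n,s}$ and $f_1=(n+1)B_{n+1,s}/m$. By \eqref{eq:ladder},
\[
 f_1/f=(1+z)(1+\chi/m).
\]
In range (A) this is $1+z+O(t/\sqrt n)$, so Lemma~\ref{lem:compare} applies with $\epsilon=1$. In range (B), \eqref{eq:Gn} shows that $\widetilde B_{n+1,s}/\widetilde B_{n,s}$ is a positive multiple of $1+z+O(z^2)$. So the lemma applies to the reversed polynomials, again with $\epsilon=1$.

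In range (C), Lemma~\ref{lem:G} shows that the integrands of $W[f_1]$ and $W[f]$ have quotient $(1+it)^2+O(t\xi+1/n)$ for small $\xi$. By \eqref{eq:endpoint}, the remaining $\xi$ contribute a relative error $O(e^{-c\sqrt n})$, and
\begin{equation}\label{eq:Wratio}
 W[f_1]/W[f]=(1+it)^2+O(1/n).
\end{equation}
This has positive imaginary part. As $W[f]$ is purely imaginary, $\Re W[f_1]\ne0$.

\emph{Part} (ii). Fix $s>0$. Since $N_n\prec N_{n+1}$, the relation $M_{n,s}\prec N_n$ is equivalent to
\begin{equation}\label{eq:sign}
 M_{n,s}(-t^2)N_{n+1}(-t^2)<0\quad\text{whenever}\quad N_n(-t^2)=0 .
\end{equation}
We compare both factors with $f=B_{n,0}$, using part (i) at parameter $0$ for the second one. Let $G=B_{n,s}/B_{n,0}$, which is a positive multiple of $(1+z)^sg$.

In range (A), \eqref{eq:small} gives $G(z)/G(0)=1-\rho_sz+o(\rho_st)$. The two values of $\epsilon$ in Lemma~\ref{lem:compare} are $-\rho_s$ and $1$, so \eqref{eq:sign} holds. In range (B), the values for the reversed polynomials are $s$ and $1$. Undoing the reversal multiplies the product by $(-t^2)^{2n+1}$, so \eqref{eq:sign} holds again.

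In range (C), $zG'/G$ is bounded on $|z-it|\le ct$. Hence $G(itv)G(it/v)=G(it)^2(1+O(\xi))$ for small $\xi$, and \eqref{eq:endpoint} gives
\begin{equation}\label{eq:lag}
 W[B_{n,s}]/W[B_{n,0}]=|G(it)|^2e^{-i\Delta}\bigl(1+O(1/(nt))\bigr),\qquad\Delta=-2\arg G(it).
\end{equation}
By \eqref{eq:Wratio}, the inequality in \eqref{eq:sign} holds exactly when \eqref{eq:lag} has negative imaginary part. Put $\phi=\arctan t$.

If $\lim t>0$, then \eqref{eq:Gn} gives $\sin\Delta=\sin(s(\pi-2\phi))+o(1)$. For $s\le1$ the limit is positive. For $s>1$, choose $t_\infty$ with $\pi<s(\pi-2\arctan t_\infty)<2\pi$. By Lemma~\ref{lem:endpoint}, $N_n$ has zeros tending to $-t_\infty^2$. At these zeros \eqref{eq:sign} fails for all large $n$.

It remains to treat $s\le1$ and $t\to0$ in range (C). Let $\Theta(t)=-\arg g(it)$, with $\Theta(0)=0$, so that $\Delta=2\Theta-2s\phi$. Both $g(x)$ and $g(-x)$ solve \eqref{eq:odeg}, and their Wronskian gives
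\[
 \Theta'(t)=\frac{\rho_s\,g(0)^2}{(1+t^2)^{\alpha+1}|g(it)|^2}>0 .
\]
If $w=\bar z$ and $\Re z\ge0$, then $X\ge1$ in \eqref{eq:product}. So all zeros of $B_{n,s}$ lie in the open left half-plane, and $\Theta(\infty)=s\pi/2$. Hence $\Delta<\pi-2\phi$, a bound which also follows from \cite[Lemma~1]{ZHM}.

By \eqref{eq:small}, $\Theta'\ge c\sqrt n$ on each interval $[0,C_1/\sqrt n]$. Thus $\Delta\ge c$. If $nt^2$ is bounded, then also $\pi-\Delta\ge2\Theta(2t)-2\Theta(t)\ge c$. If $nt^2\to\infty$, then $nt(\pi-\Delta)\ge2nt\phi\to\infty$. In both cases $nt\sin\Delta\to\infty$, and \eqref{eq:lag} has negative imaginary part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preserve}]
Fix $t>0$. For a polynomial $f$ with negative zeros $-x_l$, put
\[
 f^\sharp(u)=\prod_l\Bigl(u+\frac{x_l}t-\frac t{x_l}\Bigr).
\]
We have $(itv+x)(it/v+x)=xt(iS+x/t-t/x)$. So by \eqref{eq:semicircle} and \eqref{eq:Phi}, $\LL f(-t^2)$ is a positive multiple of $(Tf^\sharp)(0)$, where
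\[
 T=\Phi(-D^2)=\prod_{l\ge1}\Bigl(1-\frac{2D}{j_{1,l}}\Bigr)\Bigl(1+\frac{2D}{j_{1,l}}\Bigr),\qquad D=\frac d{du}.
\]
By the Hermite--Poulain theorem, each linear factor preserves real-rootedness and lowers the largest multiplicity of a zero, unless that multiplicity is already $1$. Apply first a tail of the product and then sufficiently many initial factors. This shows that $T$ maps every nonzero real-rooted polynomial to a nonzero polynomial with only simple zeros.

Let $f_1\prec f_2$. Since $x/t-t/x$ increases with $x>0$, the zeros of $f_1^\sharp$ and $f_2^\sharp$ interlace strictly. So every nontrivial real combination of them is nonzero and real-rooted. If $Tf_1^\sharp$ and $Tf_2^\sharp$ both vanished at $0$, the image of one such combination would have a double zero. Hence $\LL f_1$ and $\LL f_2$ have no common negative zero.

The monic pairs $f_1\prec f_2$ of given degrees form a connected set. By Lemma~\ref{lem:homotopy}, it is enough to check one pair. Take the zeros $-L^{2l}$ for $f_1$ and $-L^{2l-1}$ for $f_2$, where $l\ge1$, and let $L\to\infty$. For either polynomial, with zeros $-x_1>-x_2>\cdots$, we have $[x^l]\LL f\sim f(0)^2(x_1\cdots x_l)^{-2}$. On $[-2x_l^2,-x_l^2/2]$ the terms of degrees $l-1$ and $l$ dominate, so $\LL f$ changes sign there. Thus $\LL f_1\prec\LL f_2$ for large $L$.
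\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Parts (i) and (ii) follow by applying Theorem~\ref{thm:preserve} repeatedly to \eqref{eq:XZ} and to Theorem~\ref{thm:interlace}(i). Every polynomial with simple negative zeros belongs to an interlacing pair, so $\LL$ preserves this class. With Theorem~\ref{thm:main}, this gives the statement on zeros in (iii). The iterates have positive leading coefficients, so all their coefficients are positive. Rescaling a polynomial or its variable by a positive number does not change the signs of the coefficients of its iterates. The statement for $y_n$ therefore follows from \eqref{eq:bessel}.
\end{proof}

\end{document}
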